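# Rate-distortion trade-off in causal coding of binary and symmetric Markov sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** A causal source code forms each reproduction letter from the present and past source letters, and its rate is the entropy rate of the reproduction. Neuhoff and Gilbert found the best rate-distortion trade-off of such codes for memoryless sources in 1982. For sources with memory the problem has remained open, to our knowledge even for the binary symmetric Markov source. We solve it at every distortion level for two classes: positively correlated symmetric Markov sources on any finite alphabet with Hamming distortion, and all irreducible aperiodic binary Markov sources with any distortion matrix. In both cases the causal rate-distortion function is convex and piecewise linear, and we determine it explicitly.

The proof adapts a method of Chakravorty and Mahajan for remote estimation. An exact description of a source letter resets the system, so codes that only sample the source can be evaluated by renewal formulas. We calibrate the Lagrange multiplier at which two adjacent sampling periods tie. We then extend the calibrated value function to all beliefs and use a rearrangement inequality to show that partial descriptions never help. Time-sharing between two sampling codes is therefore optimal among all causal codes.

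**Index Terms:** Causal source coding, real-time communication, Markov sources, entropy-constrained quantization, dynamic programming.

## I. Introduction

### A. Motivation and literature overview

Classical rate-distortion theory lets the encoder see a long block before it commits to any reproduction letter. Many practical schemes, including scalar quantizers, delta modulators and predictive coders, do not look ahead. Neuhoff and Gilbert [1] formalized this class as *causal source codes* and asked for the least rate $r_c(D)$ at which such a code attains distortion $D$. For a memoryless source, they showed that it is optimal to time-share between at most two entropy-coded scalar quantizers.

Two approaches have been taken for sources with memory. The first looks for bounds and asymptotics. Linder and Zamir [2] characterized $r_c$ in the high-resolution limit for continuous stationary sources, and Derpich and Østergaard [3] bounded it for Gaussian sources. The nonanticipative rate-distortion function of Gorbunov and Pinsker [4] is a general lower bound. Stavrou, Kourtellaris and Charalambous [5] evaluated this bound for the binary symmetric Markov source.

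The second approach treats coding as stochastic control. Witsenhausen [6] and Walrand and Varaiya [7] showed that a real-time encoder for a Markov source needs only the current letter and the receiver's information. Borkar, Mitter and Tatikonda [8] and Kaspi and Merhav [9] developed variable-rate versions. For fixed rates, later work established near-optimality of finite-memory codes [10] and of learned codes [11]. These results give dynamic programs on the simplex of beliefs, but not their solutions.

Chakravorty and Mahajan [12] did solve such a program in a simpler model, where the transmitter either sends the exact state at a fixed price or stays silent for free. Each transmission resets the system. They evaluate threshold strategies by renewal formulas and then, borrowing calibration from bandit theory [13], find the price at which adjacent thresholds tie. The outcome is a piecewise linear trade-off curve. Related problems, in which a controller either waits or restarts, are studied in [14].

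We take the reset, renewal and calibration steps from [12]. Two things change in causal coding. Silence is no longer free, because the timing of a message contributes to the entropy. More importantly, the reset is not part of the model. The encoder may describe any function of the source, so we must prove that it loses nothing by describing either the whole letter or none of it.

### B. Contributions

We determine $r_c(D)$ for all $D$ for two classes of Markov sources. For symmetric sources, the vertices of $r_c$ are achieved by periodic sampling. For general binary sources, the waiting time depends on the last sample. The converse covers encoders with unbounded memory and randomization.

Sampling as a code and the structural result of Section III-B are not new. The contribution is the matching converse. It is short for binary sources, and most of the work concerns alphabets of three or more letters.

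### C. Notation

Logarithms are natural unless stated otherwise, and $h$ is the binary entropy function. We write $Y_{1:n}=(Y_1,\dots,Y_n)$.

Beliefs are row vectors, and $e_i$ is the point mass at $i$. For a vector $x\ge0$, let $|x|=\sum_i x_i$, and let $x^S$ be $x$ with its coordinates outside $S$ set to zero. Every function $F$ on the simplex, including the entropy $H$, is extended by $F(x)=|x|F(x/|x|)$ and $F(0)=0$. This extension preserves concavity.

For a belief $\pi$ and a partition $\mathcal S$ of the alphabet, let $H(\pi;\mathcal S)=-\sum_{S\in\mathcal S}|\pi^S|\log|\pi^S|$.

## II. Problem formulation

### A. The communication system

The source $\{X_t\}_{t\in\mathbb Z}$ is a stationary Markov chain on a finite set $\mathcal X$, with transition matrix $P$ and marginal $\pi^*$. The reproduction alphabet $\mathcal Y$ is finite, and $d:\mathcal X\times\mathcal Y\to[0,\infty)$ is the distortion. A *causal code* produces

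$$Y_t=g_t(\dots,X_{t-1},X_t,W),\qquad t\ge1,$$

where the maps $g_t$ are measurable and $W$ is independent of the source. The least distortion of a single guess is

$$B(x)=\min_{y\in\mathcal Y}\sum_i x_i\,d(i,y).$$

We assume one of the following.

**(A1)** $\mathcal X=\mathcal Y=\{1,\dots,q\}$ with $q\ge2$, the distortion is Hamming, and for some $\rho\in(0,1)$,
$$P_{ij}=\rho\,\mathbb 1\{i=j\}+(1-\rho)/q.$$

**(A2)** $\mathcal X=\{0,1\}$, the chain is irreducible and aperiodic, and $\mathcal Y$ and $d$ are arbitrary.

**Example 1.** The binary symmetric Markov source with flip probability $p\in(0,\frac12)$ and Hamming distortion satisfies both assumptions, with $\rho=1-2p$.

### B. The optimization problem

The rate and distortion of a code $g$ are

$$R(g)=\limsup_{n\to\infty}\frac1nH(Y_{1:n}),\qquad D(g)=\limsup_{n\to\infty}\frac1n\sum_{t=1}^n\mathbb E\,d(X_t,Y_t).$$

The *causal rate-distortion function* is

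$$r_c(D)=\inf\{R(g):D(g)\le D\}.$$

### C. The main result

Under (A1), let $a=1-1/q$ and define

$$\varphi(\delta)=h(\delta)+\delta\log(q-1),\qquad \delta_j=a(1-\rho^j).$$

Thus $\delta_j=\mathbb P(X_{t+j}\ne X_t)$ and $\varphi(\delta_j)=H(X_{t+j}\mid X_t)$. For $k\ge1$, set

$$R_k=\frac{\varphi(\delta_k)}k,\qquad D_k=\frac1k\sum_{j=0}^{k-1}\delta_j,\qquad \lambda_k=\frac{R_k-R_{k+1}}{D_{k+1}-D_k}.\tag{1}$$

The sequence $D_k$ increases strictly from $0$ to $a$.

**Theorem 1.** *Under (A1), for every $k\ge1$,*
$$r_c(D)=R_k-\lambda_k(D-D_k),\qquad D\in[D_k,D_{k+1}],$$
*and $r_c(D)=0$ for $D\ge a$. On $[D_k,D_{k+1}]$, it is optimal to time-share between sampling with period $k$ and sampling with period $k+1$, holding the last sample in between.*

Under (A2), for integers $k_0,k_1\ge1$, let $\nu_0=(P^{k_1})_{10}$ and $\nu_1=(P^{k_0})_{01}$. Define

$$R_{k_0,k_1}=\frac{\sum_i\nu_i\,H(e_iP^{k_i})}{\sum_i\nu_ik_i},\qquad D_{k_0,k_1}=\frac{\sum_i\nu_i\sum_{j<k_i}B(e_iP^j)}{\sum_i\nu_ik_i},\tag{2}$$

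where $j$ starts at $0$. Let $\mathcal A$ consist of all the points $(D_{k_0,k_1},R_{k_0,k_1})$ and the point $(B(\pi^*),0)$.

**Theorem 2.** *Under (A2), for every feasible $D$,*
$$r_c(D)=\min\{R:(D',R)\in\operatorname{conv}\mathcal A,\ D'\le D\}.$$
*The minimum is achieved by time-sharing between at most two points of $\mathcal A$. The function $r_c$ is piecewise linear, and its vertices can accumulate only at $D=B(\pi^*)$.*

## III. Proof of the main result

Sections III-A and III-B reduce the converse to an inequality indexed by partitions of $\mathcal X$. Section III-C evaluates the sampling codes. Sections III-D and III-E establish the inequality by calibration, and Section III-F returns to the distortion constraint.

### A. Lagrange relaxation

For $\lambda\ge0$, define

$$C^*(\lambda)=\inf_g\,\{R(g)+\lambda D(g)\}.$$

Then $r_c(D)\ge C^*(\lambda)-\lambda D$, so the converse amounts to bounding $C^*(\lambda)$ from below.

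### B. Finite horizon setup and the structure of optimal codes

For a belief $\pi$ and a stochastic matrix $\kappa$ from $\mathcal X$ to $\mathcal Y$, write $\pi^{\kappa,y}=(\pi_i\kappa_{iy})_{i\in\mathcal X}$. Let $V_0=0$ and

$$V_{n+1}(\pi)=\inf_\kappa\Big\{H(\pi\kappa)+\lambda\sum_{i,y}\pi_i\kappa_{iy}d(i,y)+\sum_yV_n(\pi^{\kappa,y}P)\Big\}.\tag{3}$$

The next statement is a version of the structural results of [6]–[9].

**Proposition 1.** *The infimum in (3) is attained by a matrix with entries in $\{0,1\}$. Every causal code satisfies*
$$H(Y_{1:n})+\lambda\sum_{t=1}^n\mathbb E\,d(X_t,Y_t)\ge V_n(\pi^*).$$

The proof is in Appendix A. It yields the following verification principle.

**Proposition 2.** *Let $J\in\mathbb R$, and let $\Psi$ be bounded on the simplex. Suppose that for every belief $\pi$ and every partition $\mathcal S$ of $\mathcal X$,*
$$\Psi(\pi)+J\le H(\pi;\mathcal S)+\sum_{S\in\mathcal S}\big[\lambda B(\pi^S)+\Psi(\pi^SP)\big].\tag{4}$$
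*Then $C^*(\lambda)\ge J$.*

*Proof.* Let $M$ be the supremum of $\Psi$ on the simplex. We show by induction that $V_n\ge\Psi+nJ-M$ on the simplex. This holds for $n=0$.

A minimizing $0$–$1$ matrix in (3) partitions $\mathcal X$ according to its output, and its distortion is at least $\sum_SB(\pi^S)$. Since $\sum_S|\pi^SP|=1$, the induction hypothesis and (4) give the bound for $n+1$. Now apply Proposition 1, divide by $n$, and let $n\to\infty$. ∎

### C. Performance of sampling codes

A *sampling code* takes its first sample at time 1. After sampling the value $i$, it takes the next sample $k_i$ steps later. At $j$ steps after that sample, for $0\le j<k_i$, it outputs a letter attaining $B(e_iP^j)$.

**Proposition 3.** *Under (A1), each point $(D_k,R_k)$ is achievable. Under (A2), each point of $\mathcal A$ is achievable. So is any convex combination of two such points.*

*Proof.* Under (A1), take $k_i=k$ for all $i$. The best guess is the last sample, so the distortion is $D_k$. The samples form a Markov chain with conditional entropy $\varphi(\delta_k)$, so the rate is $R_k$.

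Under (A2), the samples form an irreducible chain with rows $e_iP^{k_i}$ and stationary law proportional to $(\nu_0,\nu_1)$. Earlier samples determine the next sampling time. Hence a sample that follows the value $i$ contributes $H(e_iP^{k_i})$ to the entropy of the sample record, of which $Y_{1:n}$ is a function. The renewal-reward theorem gives distortion $D_{k_0,k_1}$ and rate at most $R_{k_0,k_1}$. A constant output achieves $(B(\pi^*),0)$.

To time-share with weight $\theta$, divide time into blocks of lengths $1,2,3,\dots$. In the block of length $m$, restart the first code for $\lfloor\theta m\rfloor$ steps and then restart the second for the remaining steps. Stationarity and subadditivity of entropy give the claim, because the last incomplete block has length $O(\sqrt n)$. ∎

### D. Analytic solution of the Lagrange relaxation: symmetric sources

Assume (A1). For $\delta\in[0,a]$, call

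$$p_\delta=\Big(1-\delta,\ \frac{\delta}{q-1},\dots,\frac{\delta}{q-1}\Big)$$

a *symmetric belief*. It satisfies $H(p_\delta)=\varphi(\delta)$, $B(p_\delta)=\delta$ and $p_\delta P=p_{\tau(\delta)}$, where

$$\tau(\delta)=\rho\delta+(1-\rho)a.$$

In particular, $\delta_j=\tau^j(0)$. The entropy produced in one step is

$$f(\delta)=\varphi(\tau(\delta))-\varphi(\delta).$$

Since $\tau(\delta)>\rho\delta$ and $1-\tau(\delta)>\rho(1-\delta)$,

$$f''(\delta)=\frac1{\delta(1-\delta)}-\frac{\rho^2}{\tau(\delta)(1-\tau(\delta))}>0.$$

Also $f\ge0$ and $f(a)=0$, so $f$ is strictly decreasing. Telescoping gives

$$R_k=\frac1k\sum_{j<k}f(\delta_j).\tag{5}$$

Hence $R_k$ decreases strictly and $\lambda_k>0$.

We now calibrate. Fix $K\ge1$ and take $\lambda=\lambda_K$, so that periods $K$ and $K+1$ have the same cost

$$J=R_K+\lambda D_K=R_{K+1}+\lambda D_{K+1}.$$

Define

$$c(\delta)=f(\delta)+\lambda\delta-J,\qquad \Omega(\delta)=\sum_{j<k(\delta)}c(\tau^j(\delta)),$$

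where $k(\delta)=\min\{k\ge0:\tau^k(\delta)\ge\delta_K\}$. Then $\varphi+\Omega$ is the relative cost of waiting until the error probability reaches the threshold $\delta_K$ and then sampling.

**Lemma 1.** *The function $\Omega$ is continuous on $[0,a]$. It vanishes at $0$ and on $[\delta_K,a]$, and it has the following properties.*

- **(P1)** *$\Omega(\delta)\le c(\delta)+\Omega(\tau(\delta))$.*
- **(P2)** *$\varphi+\Omega$ is concave.*
- **(P3)** *$\Omega(\delta)/\delta$ is nonpositive and nondecreasing on $(0,a]$.*

The proof is in Appendix B.

A partial description leads to beliefs that are not symmetric, so we must extend $\Omega$. We do this one likelihood ratio at a time. For $r\in[0,1]$, let

$$T(r)=1+(q-1)r,\qquad \delta(r)=\frac{(q-1)r}{T(r)},\qquad \omega(r)=\frac{T(r)\,\Omega(\delta(r))}{q-1}.$$

For $x\ne0$ with a largest coordinate $x_m$, define

$$\Psi(x)=H(x)+x_m\sum_{i\ne m}\omega(x_i/x_m).\tag{6}$$

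The value does not depend on how ties for the maximum are broken, and $\Psi$ is bounded on the simplex. Moreover, $\Psi(p_\delta)=\varphi(\delta)+\Omega(\delta)$.

**Lemma 2.** *For every belief $\pi$, partition $\mathcal S$ and vector $x\ge0$,*
$$\Psi(\pi)\le H(\pi;\mathcal S)+\sum_{S\in\mathcal S}\Psi(\pi^S),\tag{7}$$
$$\Psi(x)+J|x|\le\lambda B(x)+\Psi(xP).\tag{8}$$

The proof is in Appendix C. Inequality (7) says that no description lowers $\Psi$ by more than its entropy. Inequality (8) controls the passage of time.

**Proposition 4.** *Under (A1), $C^*(\lambda_K)=R_K+\lambda_KD_K$ for every $K\ge1$.*

*Proof.* Apply (8) to each $\pi^S$ and combine with (7). This gives (4), so $C^*(\lambda_K)\ge J$ by Proposition 2. Proposition 3 gives the reverse inequality. ∎

### E. Analytic solution of the Lagrange relaxation: binary sources

A binary alphabet has only two partitions, so every nontrivial description is a reset. There are now two reset states, and their relative value must also be calibrated.

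**Proposition 5.** *Under (A2), the set $\mathcal A$ is compact, its only possible accumulation point is $(B(\pi^*),0)$, and*
$$C^*(\lambda)=\min_{(D,R)\in\mathcal A}(R+\lambda D),\qquad\lambda\ge0.$$

The proof is in Appendix D.

### F. The constrained optimization problem

*Proof of Theorem 1.* Proposition 4 gives $r_c(D)\ge R_k-\lambda_k(D-D_k)$ for all $D$ and $k$. By Proposition 3, equality holds on $[D_k,D_{k+1}]$. For $D\ge a$, a constant output suffices. ∎

*Proof of Theorem 2.* By Proposition 5, every achievable pair satisfies $R+\lambda D\ge\min_{\mathcal A}(R+\lambda D)$ for all $\lambda\ge0$. Letting $\lambda\to\infty$ also gives $D\ge\min_{\mathcal A}D$. By separation, the pair lies in the closed convex set $\operatorname{conv}\mathcal A+\mathbb R_{\ge0}^2$. This is the converse.

The stated minimum is attained on the boundary of the planar set $\operatorname{conv}\mathcal A$, and hence at a combination of at most two points of $\mathcal A$. Proposition 3 achieves it. Finally, the extreme points of $\operatorname{conv}\mathcal A$ belong to $\mathcal A$, so they can accumulate only at $(B(\pi^*),0)$. ∎

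## IV. An example: the binary symmetric Markov source

For Example 1, Theorem 1 gives the vertices

$$D_k=\frac12-\frac{1-(1-2p)^k}{4pk},\qquad R_k=\frac1k\,h\Big(\frac{1-(1-2p)^k}{2}\Big).$$

The nonanticipative lower bound of [5] for this source is

$$h(p+D-2pD)-h(D)=f(D).$$

By (1) and (5), $R_k$ is the average of $f(\delta_0),\dots,f(\delta_{k-1})$, while $D_k$ is the average of $\delta_0,\dots,\delta_{k-1}$. The slack in that bound at a vertex is therefore exactly a Jensen gap. Since $f$ is strictly convex, the bound is strict for every $0<D<\frac12$.

**Table I.** Vertices for $p=0.1$, with rates and multipliers in bits.

| $k$ | $D_k$ | $R_k=r_c(D_k)$ | $\lambda_k$ | lower bound $f(D_k)$ |
|---|---|---|---|---|
| 1 | 0 | 0.469 | 2.58 | 0.469 |
| 2 | 0.050 | 0.340 | 1.68 | 0.298 |
| 3 | 0.093 | 0.267 | 1.28 | 0.221 |
| 4 | 0.131 | 0.219 | 1.05 | 0.171 |

For a slowly varying source, let $p\to0$ and $2pk\to s>0$. Then

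$$D_k\to D=\frac12\Big(1-\frac{1-e^{-s}}s\Big),\qquad \frac{R_k}p\to\frac2s\,h\Big(\frac{1-e^{-s}}2\Big),\qquad \frac{f(D_k)}p\to(1-2D)\log\frac{1-D}D.$$

As $s\to0$, the last two limits are $\log(2e/s)+o(1)$ and $\log(4/s)+o(1)$. In this regime the optimal causal code exceeds the nonanticipative bound by $\log_2(e/2)\approx0.443$ bits per source transition.

## V. Conclusion

We determined the causal rate-distortion function of binary Markov sources and of positively correlated symmetric Markov sources. In both cases an optimal code describes a source letter completely or not at all, so the renewal and calibration method of [12] yields the whole curve.

### A. Salient features of the rate-distortion function and the optimal code

In [12], the best transmitter reacts to the current error, and its silence carries information at no cost. When all information is charged at its entropy, this advantage disappears for the sources considered here. The optimal sampling times are known to the receiver in advance.

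The finite-horizon bound in the proof of Proposition 2 is uniform over codes. Conditioning on $W$ therefore shows that the converse also holds when $W$ is shared with the receiver and the rate is computed from $H(Y_{1:n}\mid W)$.

### B. Comments on the assumptions

Theorem 1 also holds if a fixed permutation is applied to the source after each transition, since a time-varying relabeling removes it.

Some symmetry is needed when $q\ge3$. Consider the memoryless source with law $(\frac12,\frac12-\epsilon,\epsilon)$ and Hamming distortion. Merging the rare letter with the first saves $\epsilon\log(1/\epsilon)+O(\epsilon)$ in rate at distortion $\epsilon$. Sampling saves only $O(\epsilon)$ at that distortion.

We do not determine $r_c$ for general Markov sources on three or more letters, for (A1) with $q\ge3$ and $\rho<0$, or for Gauss–Markov sources.

### C. Deterministic implementation

The codes of Proposition 3 use no randomization. As in [1], the lossless coding of the reproduction may involve delay. If the bit stream must also have zero delay, each sample can be Huffman coded given the previous one. Under (A1), this achieves distortion $D_k$ with at most $1/k$ extra bits per source letter.

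## Appendix A. Proof of Proposition 1

Suppose that $V_n$ is concave, as $V_0$ is. For fixed $\kappa$, the expression in braces in (3) is concave in $\pi$. Hence $V_{n+1}$ is concave.

For fixed $\pi$, the same expression is concave in $\kappa$. Every stochastic matrix is a convex combination of $0$–$1$ stochastic matrices, so one of these attains the infimum.

Now fix a causal code. Let $\pi_t$ be the conditional law of $X_t$ given $Y_{1:t-1}$. Let $\kappa_t$ be the conditional law of $Y_t$ given $X_t$ and $Y_{1:t-1}$. By causality and the Markov property, $X_{t+1}$ has law $e_{X_t}P$ given $(X_t,Y_{1:t})$. On the event $Y_t=y$, the belief $\pi_{t+1}$ is therefore the normalization of $\pi_t^{\kappa_t,y}P$.

Using $\kappa_t$ in (3) and taking expectations gives

$$\mathbb E\,V_{n-t+1}(\pi_t)\le H(Y_t\mid Y_{1:t-1})+\lambda\,\mathbb E\,d(X_t,Y_t)+\mathbb E\,V_{n-t}(\pi_{t+1}).$$

Sum over $t=1,\dots,n$ and use $\pi_1=\pi^*$. ∎

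## Appendix B. Proof of Lemma 1

### A. Consequences of the calibration

By (1), (5) and the choice of $\lambda$ and $J$,

$$\sum_{j<K}c(\delta_j)=0=\sum_{j\le K}c(\delta_j).$$

Thus $c(\delta_K)=0$, and $c(\delta_j)\le0$ for some $j<K$. Since $c$ is strictly convex,

$$c'(\delta_K)>0,\qquad c\ge0\ \text{ on }[\delta_K,a],\qquad \gamma:=\lambda a-J=c(a)>0.\tag{9}$$

For $0\le i<K$, we have $k(\delta)=K-i$ on $[\delta_i,\delta_{i+1})$. On this interval, with $k=K-i$,

$$\Omega(\delta)=\varphi(\tau^k(\delta))-\varphi(\delta)+\sum_{j<k}\big(\lambda\tau^j(\delta)-J\big).\tag{10}$$

On $[\delta_K,a]$, we have $\Omega=0$, which is (10) with $k=0$.

At $\delta_i$, for $1\le i\le K$, the formula on the left exceeds the formula on the right by $c(\tau^{K-i}(\delta))$. This difference vanishes at $\delta_i$, so $\Omega$ is continuous. Also $\Omega(0)=\sum_{j<K}c(\delta_j)=0$.

### B. Proof of (P1) and (P2)

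For $\delta<\delta_K$, (P1) holds with equality. For $\delta\ge\delta_K$, both values of $\Omega$ vanish and $c(\delta)\ge0$. This proves (P1).

By (10), $\varphi+\Omega$ is concave on each interval. At $\delta_i$, its derivative drops by $\rho^{K-i}c'(\delta_K)>0$. This proves (P2).

### C. Proof of (P3)

On each interval $[\delta_i,\delta_{i+1}]$ with $i<K$, the function $\Omega$ is a sum of convex functions. For $i=0$, convexity and $\Omega(0)=0$ imply that $\Omega(\delta)/\delta$ is nondecreasing there.

Let $1\le i<K$ and $k=K-i$. By convexity, $\Omega(\delta)-\delta\Omega'(\delta)$ is nonincreasing on the interval. It therefore suffices to prove that

$$\Omega(\delta_i)-\delta_i\Omega'(\delta_i+)\le0.\tag{11}$$

The left side is the value at $0$ of the right tangent to $\Omega$ at $\delta_i$. Let $L$ be the tangent line to $\varphi$ at $\delta_K$. We have $\tau^k(\delta_i)=\delta_K$, $\tau^k(0)=\delta_k$, and

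$$\varphi(\delta)-\delta\varphi'(\delta)=-\log(1-\delta).$$

So (10) shows that the left side of (11) equals $F_k+\log(1-\delta_i)$, where

$$F_k=L(\delta_k)+\sum_{j<k}(\lambda\delta_j-J)=L(\delta_k)-\frac{\lambda\delta_k}{1-\rho}+\gamma k.$$

This formula defines $F_k$ for all $0\le k\le K$, and

$$F_0=-\log(1-\delta_K),\qquad F_K=K(R_K+\lambda D_K-J)=0.$$

Now $k=\log(1-\delta_k/a)/\log\rho$ is a convex function of $\delta_k$, and $\gamma>0$ by (9). Hence $F_k$ is a convex function of $\delta_k$ and lies below its chord. Since $\delta_K-\delta_k=\rho^k\delta_i$,

$$F_k\le\frac{\delta_K-\delta_k}{\delta_K}\,F_0=\delta_i\int_0^1\frac{\rho^k\,ds}{1-s\delta_K}.$$

Moreover $\delta_K\le\rho^k\delta_i+1-\rho^k$, which gives $1-s\delta_K\ge\rho^k(1-s\delta_i)$ for $s\in[0,1]$. Therefore

$$F_k\le\delta_i\int_0^1\frac{ds}{1-s\delta_i}=-\log(1-\delta_i).$$

This proves (11). By continuity, $\Omega(\delta)/\delta$ is nondecreasing on all of $(0,a]$. It vanishes at $a$, so it is nonpositive. ∎

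## Appendix C. Proof of Lemma 2

### A. The splitting inequality (7)

For $r\in(0,1]$, let

$$\chi(r)=\frac{\omega(r)}r=\frac{\Omega(\delta(r))}{\delta(r)}.$$

By (P3), $\chi$ is nonpositive and nondecreasing. Since $\omega(0)=0$, definition (6) reads

$$\Psi(x)-H(x)=\sum_{i\ne m,\ x_i>0}x_i\,\chi(x_i/x_m).$$

Let $m$ index a largest coordinate of $\pi$. Choose an index of a largest coordinate in each cell $S$, taking $m$ in the cell that contains it. We compare $\sum_S[\Psi(\pi^S)-H(\pi^S)]$ with $\Psi(\pi)-H(\pi)$ term by term.

- A chosen index other than $m$ contributes $0$ in place of a nonpositive term.
- Any other index $i\in S$ with $\pi_i>0$ contributes $\pi_i\chi(\pi_i/\max_{j\in S}\pi_j)$, which is at least $\pi_i\chi(\pi_i/\pi_m)$.

Hence

$$\Psi(\pi)-H(\pi)\le\sum_S\big[\Psi(\pi^S)-H(\pi^S)\big].$$

Adding the chain rule $H(\pi)=H(\pi;\mathcal S)+\sum_SH(\pi^S)$ gives (7).

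### B. The drift inequality (8)

Let

$$E(x)=\Psi(xP)-\Psi(x)+\lambda B(x)-J|x|.$$

We must show that $E(x)\ge0$. By symmetry and homogeneity, we may take $x=(1,r_2,\dots,r_q)$ with all $r_i\in[0,1]$.

For each $i\ge2$, let $x^{(i)}=(1,r_i,\dots,r_i)$ and $T_i=T(r_i)$. Each $x^{(i)}$ is a multiple of a symmetric belief, so (P1) gives $E(x^{(i)})\ge0$. Write $\langle\cdot\rangle$ for the average over $i=2,\dots,q$, and note that $T:=|x|=\langle T_i\rangle$. It suffices to prove that

$$E(x)\ge\langle E(x^{(i)})\rangle.\tag{12}$$

Define $\psi(r)=-r\log r+\omega(r)$. For any $z\ne0$ whose first coordinate is largest, (6) becomes

$$\Psi(z)=|z|\log\frac{|z|}{z_1}+z_1\sum_{i\ge2}\psi(z_i/z_1).\tag{13}$$

Taking $z=(1,r,\dots,r)$ gives

$$(q-1)\psi(r)=T(r)\,(\varphi+\Omega)\Big(\frac{(q-1)r}{T(r)}\Big)-T(r)\log T(r).$$

By (P2), the first term is the perspective of a concave function evaluated along an affine path, so it is concave in $r$. The term $-T(r)\log T(r)$ is concave too. Thus $\psi$ is concave on $[0,1]$.

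Let $\epsilon=(1-\rho)/q$. Then

$$xP=(\rho+\epsilon T,\ \rho r_2+\epsilon T,\ \dots,\ \rho r_q+\epsilon T),$$

and its first coordinate is still largest. Put

$$G(r,u)=(\rho+\epsilon u)\,\psi\Big(\frac{\rho r+\epsilon u}{\rho+\epsilon u}\Big).$$

By (13), and since $B(x)=T-1$,

$$E(x)=-T\log(\rho+\epsilon T)+\sum_{i\ge2}\big[G(r_i,T)-\psi(r_i)\big]+\lambda(T-1)-JT.$$

The same formula applies to each $x^{(i)}$. Subtracting the average, we obtain

$$E(x)-\langle E(x^{(i)})\rangle=\Big[\langle T_i\log(\rho+\epsilon T_i)\rangle-T\log(\rho+\epsilon T)\Big]+\sum_{i\ge2}\big[G(r_i,T)-G(r_i,T_i)\big].\tag{14}$$

The first bracket is nonnegative because $u\mapsto u\log(\rho+\epsilon u)$ is convex.

For the sum, let $s_i=(\rho r_i+\epsilon T)/(\rho+\epsilon T)\in(0,1]$ and

$$A(s)=\psi(s)+(1-s)\psi'(s-).$$

Bounding $\psi$ above by its left tangent at $s_i$ gives

$$G(r_i,T_i)\le G(r_i,T)+\epsilon A(s_i)(T_i-T).$$

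The number $A(s)$ is the value at $1$ of the left tangent at $s$. By concavity, it is nonincreasing in $s$. Both $s_i$ and $T_i$ increase with $r_i$, so the sequences $A(s_i)$ and $T_i$ are oppositely ordered. Chebyshev's sum inequality now gives

$$\sum_{i\ge2}A(s_i)(T_i-T)\le0.$$

Hence the sum in (14) is nonnegative. This proves (12), and with it (8). ∎

## Appendix D. Proof of Proposition 5

Let $\rho=1-P_{01}-P_{10}$, so that $|\rho|<1$. Then

$$(P^k)_{01}=\pi_1^*(1-\rho^k),\qquad (P^k)_{10}=\pi_0^*(1-\rho^k).$$

Both are bounded away from zero over $k\ge1$. Since $B$ is Lipschitz and $\pi P^j\to\pi^*$ geometrically,

$$\sum_{j<k}B(\pi P^j)=kB(\pi^*)+O(1),\tag{15}$$

uniformly in $k$ and $\pi$. The points (2) therefore tend to $(B(\pi^*),0)$ as $\max(k_0,k_1)\to\infty$. This proves the claims about $\mathcal A$.

Let $J=\min_{\mathcal A}(R+\lambda D)$. Proposition 3 gives $C^*(\lambda)\le J$. For the converse, define the relative cost of a cycle of length $k\ge1$ that starts from the sample $i$:

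$$b_i(k)=\lambda\sum_{j<k}B(e_iP^j)+H(e_iP^k)-kJ.$$

The inequality $R_{k_0,k_1}+\lambda D_{k_0,k_1}\ge J$ says that

$$\frac{b_0(k_0)}{(P^{k_0})_{01}}+\frac{b_1(k_1)}{(P^{k_1})_{10}}\ge0\qquad\text{for all }k_0,k_1\ge1.$$

Hence $u=\inf_{k\ge1}b_1(k)/(P^k)_{10}$ is finite. With the column vector $v=(v_0,v_1)^{\mathsf T}=(0,u)^{\mathsf T}$, it follows that

$$b_i(k)+e_iP^kv\ge v_i,\qquad i\in\{0,1\},\ k\ge1.\tag{16}$$

For a belief $\pi$, define

$$\Psi(\pi)=\inf_{k\ge0}\Big\{\sum_{j<k}\big(\lambda B(\pi P^j)-J\big)+H(\pi P^k)+\pi P^kv\Big\}.$$

The term $k=0$ bounds $\Psi$ from above. It is bounded from below by (15), because $J\le\lambda B(\pi^*)$.

Restricting the infimum to $k\ge1$ gives

$$\Psi(\pi)+J\le\lambda B(\pi)+\Psi(\pi P),$$

which is (4) for the partition with one cell.

For the partition into singletons, (16) gives $\lambda B(e_i)+\Psi(e_iP)\ge J+v_i$. Therefore

$$H(\pi)+\sum_i\pi_i\big[\lambda B(e_i)+\Psi(e_iP)\big]\ge J+H(\pi)+\pi v\ge J+\Psi(\pi).$$

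Thus (4) holds for both partitions, and Proposition 2 gives $C^*(\lambda)\ge J$. ∎
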